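\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\Cox{\hfill $\Box$}
\def\P{{\bf P}}
\def\Z{{\bf Z}}

\begin{document}
\begin{center}
{\large \bf A SHORT PROOF OF THE RECURRENCE CRITERION\\[.5ex]
FOR RANDOM WALKS IN VARYING DIMENSIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3ex}
\begin{center}
{\bf Abstract}
\end{center}
We give a short proof of the criterion of Benjamini, Pemantle and Peres for
recurrence of a planar random walk that takes three-dimensional steps at
prescribed times. Both halves of the criterion follow from the local central
limit theorem by conditioning on a first visit to the origin. No second moment
estimate or zero-one law is needed.

\section{Introduction}

By P\'olya's theorem, simple random walk is certain to return to its starting
point in the plane, but not in space. Lyons (1983) interpolated between these
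two cases using subgraphs of $\Z^3$, and Scott (1990) did so by permitting
exceptional steps at random times. Benjamini, Pemantle and Peres (1996) let the
third coordinate move only at deterministic times $a_1<a_2<\cdots$. They showed
that, under a monotonicity assumption, the walk is recurrent exactly when
\[
\sum_n \frac{1}{\sqrt n}\,\frac{\log (a_{n+1}/a_n)}{\log a_{n+1}}=\infty .
\]

Their proof, the only one we know of, counts the intervals $[a_n,a_{n+1})$ that
contain a visit to the origin. It starts from two-sided estimates of hitting
probabilities in one and two dimensions. The intervals with $a_{n+1}<2a_n$ are
then removed, by a dyadic covering argument and a summability lemma for integer
sequences. The second moment method gives infinitely many visits with positive
probability, and an extension of the Hewitt--Savage law raises this probability
to one.

The proof below keeps only the upper bound on planar hitting probabilities.
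For transience, we estimate the chance of a visit during an interval by
watching the walk for a further $a_{n+1}^{1/4}$ steps, whatever the length of
the interval. The resulting error is summable, so short intervals need no
separate treatment. For recurrence, we count visits instead of intervals, and
give weight $1/\log a_{n+1}$ to a visit in the $n$th interval. This compensates
for clustering: a planar walk at the origin at time $j$ makes on average of
order $\log j$ visits between times $j$ and $2j$. Restarting the walk from the
origin at any time then increases the expected weighted count by at most a
constant factor, and bounded convergence yields return with probability one
(Lemma~\ref{lem}).

Several ingredients are borrowed. Inequality~(\ref{window}) is standard;
Benjamini, Pemantle and Peres (1996) use it with the extra time equal to the
length of the interval. The way monotonicity enters~(\ref{upper}) is also
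theirs. Weighted counts of visits, and the space-time Martin kernel that is
implicit in Lemma~\ref{lem}, appear in Benjamini, Pemantle and Peres (1995),
where they are combined with second moments to estimate hitting probabilities
within a factor of two. The passage to the limit in Lemma~\ref{lem} is modeled
on the classical proof that a state of a homogeneous Markov chain with infinite
Green function is recurrent (see Chung (1967)). None of these results is assumed
here.

\section{Statement of results}

\noindent{\bf Definition:} Fix integers $1\le d<D$ and
$1\le a_1<a_2<\cdots$. Let $F_D$ be a distribution on $\Z^D$ whose coordinates
are independent, each with mean zero and finite, nonzero variance. Let $F_d$ be
obtained from $F_D$ by replacing the last $D-d$ coordinates with zeros. The
{\em $\Z^d$ in $\Z^D$ walk} $\{S_k\}$ starts at $S_0=0$ and has independent
increments; the law of $S_k-S_{k-1}$ is $F_D$ when $k$ is one of the $a_n$, and
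$F_d$ at all other times. We call the walk {\em recurrent} if the set
$\{k:S_k=0\}$ is almost surely infinite, and {\em transient} if this set is
almost surely finite.

\medskip
No aperiodicity is assumed. Put
\[
\phi(n)=\frac{\log(a_{n+1}/a_n)}{\log a_{n+1}},\qquad
\phi_1(n)=\sqrt{\frac{a_{n+1}-a_n}{a_{n+1}}}\,.
\]
The main result is Theorem 2.4 in the arXiv version of Benjamini, Pemantle and
Peres (1996).

\begin{thm}\label{main}
The $\Z^2$ in $\Z^3$ walk is
\begin{quote}
$(i)$ transient if $\sum_n n^{-1/2}\phi(n)<\infty$;

$(ii)$ recurrent if $\sum_n n^{-1/2}\phi(n)=\infty$ and $\phi$ is
nonincreasing.
\end{quote}
\end{thm}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The proof gives recurrence whenever $\phi\ge\psi$ for some nonincreasing
sequence $\psi\ge0$ with $\sum_n n^{-1/2}\psi(n)=\infty$. Taking
$\psi(n)=\min_{i\le n}\phi(i)$ covers both substitutes for monotonicity noted in
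the original paper, namely $\inf_n\phi(n)>0$ and
$\sup_{m>n}\phi(m)/\phi(n)<\infty$.

\item If $0<\theta<1$ and $a_n=\lfloor\exp(e^{n^\theta})\rfloor$ for large $n$,
then $\phi(n)\sim\theta n^{\theta-1}$, so recurrence holds if and only if
$\theta\ge1/2$.
\end{enumerate}

The method also proves the two companion results of that paper, Theorems 2.5
and 2.6 there.

\begin{thm}\label{th24}
The $\Z^2$ in $\Z^4$ walk is transient if $\sum_n n^{-1}\phi(n)$ converges. It
is recurrent if this series diverges and $\phi$ is nonincreasing.
\end{thm}

\begin{thm}\label{th13}
The $\Z^1$ in $\Z^3$ walk is transient if $\sum_n n^{-1}\phi_1(n)$ converges. It
is recurrent if this series diverges and $\phi_1$ is nonincreasing.
\end{thm}

\section{Proofs}

The letters $c$ and $C$ denote positive constants that depend only on $F_D$ and
$\{a_n\}$, and may change from one occurrence to the next. We often use
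$a_n\ge n$.

Let $I_n=\{a_n,\ldots,a_{n+1}-1\}$. For $k\in I_n$ we have $S_k=(X_k,Z_n)$,
where $X$ and $Z$ are independent homogeneous random walks started at the
origins of $\Z^d$ and $\Z^{D-d}$. Write $u_k=\P[X_k=0]$ and $v_n=\P[Z_n=0]$.
Let $p(j,k)=\P[S_k=S_j]$ for $j\le k$, and $p(j,k)=0$ for $j>k$. Then
\[
p(0,k)=u_kv_n,\qquad p(j,k)=u_{k-j}v_{n-m}
\qquad (j\in I_m,\ k\in I_n,\ j\le k).
\]

We quote the local central limit theorem (Gnedenko and Kolmogorov (1954),
\S49). Let $Y_k$ be a sum of $k$ i.i.d.\ integer variables with mean zero and
variance $\sigma^2\in(0,\infty)$, supported in $b+\lambda\Z$ with $\lambda$
maximal. Then $\P[Y_k=0]\sim\lambda/\sqrt{2\pi\sigma^2k}$ along the multiples of
$\lambda/\gcd(b,\lambda)$, and $\P[Y_k=0]=0$ for all other $k$. Multiplying
over coordinates, we obtain integers $r,s\ge1$ and constants $\alpha,\beta>0$
such that
\begin{equation}\label{lclt}
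u_k\sim\alpha k^{-d/2}\ \mbox{ along } r\Z,\qquad
v_n\sim\beta n^{-(D-d)/2}\ \mbox{ along } s\Z,
\end{equation}
while $u_k=0$ off $r\Z$ and $v_n=0$ off $s\Z$.

\begin{lem}\label{lem}
Given weights $w_n\ge0$, define
\[
G_M(j)=\sum_{n=1}^M w_n\sum_{k\in I_n}p(j,k).
\]
If $G_M(0)\to\infty$ and $\sup_{j\ge a_1}G_M(j)=O(G_M(0))$ as $M\to\infty$,
then $\{S_k\}$ is recurrent.
\end{lem}

\noindent{\sc Proof:} Fix $N\ge1$ and let $T=\inf\{k\ge a_N:S_k=0\}$. By
independence of the increments, $\sum_j\P[T=j]\,p(j,k)$ equals $p(0,k)$ for
$k\ge a_N$, and it vanishes for $k<a_N$. Hence, for $M\ge N$,
\begin{equation}\label{first}
G_M(0)-G_{N-1}(0)=\sum_j\P[T=j]\,G_M(j).
\end{equation}
Fix $j$ with $\P[T=j]>0$, say $j\in I_m$. Then $u_jv_m>0$, so $r$ divides $j$
and $s$ divides $m$. By~(\ref{lclt}), $p(j,k)=(1+o(1))\,p(0,k)$ as
$k\to\infty$, the two sides vanishing for the same large $k$. Since
$G_M(0)\to\infty$, it follows that $G_M(j)/G_M(0)\to1$. Now
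divide~(\ref{first}) by $G_M(0)$ and let $M\to\infty$. Bounded convergence
gives $1=\P[T<\infty]$. As $N$ was arbitrary, the walk is recurrent. \Cox

\bigskip
\noindent{\sc Proof of Theorem~\ref{main}:} Here~(\ref{lclt}) gives
$u_k\le C/k$ and $v_n\le Cn^{-1/2}$. We shall also use
\begin{equation}\label{harm}
c\log(L+1)\le\sum_{i=0}^Lu_i\le C\log(L+1)\quad(L\ge1),\qquad
\sum_{k\in I_n}\frac1k\le2\log\frac{a_{n+1}}{a_n}.
\end{equation}

\medskip
\noindent$(i)$ Let $h_n$ be the probability that $X$ visits $0$ during $I_n$.
The corresponding probability for $S$ is $v_nh_n$. Counting the zeros of $X$
from its first zero in $I_n$ until $L$ steps later, the Markov property gives
\begin{equation}\label{window}
h_n\sum_{i=0}^Lu_i\;\le\;\sum_{a_n\le k<a_{n+1}+L}u_k .
\end{equation}
Take $L=\lfloor a_{n+1}^{1/4}\rfloor$. By~(\ref{harm}), the sum on the left is
at least $c\log a_{n+1}$, and the sum on the right is at most
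$C\log(a_{n+1}/a_n)+CL/a_{n+1}$. Since $L/a_{n+1}\le n^{-3/4}$, we get
\[
v_nh_n\le Cn^{-1/2}\phi(n)+Cn^{-5/4}.
\]
This is summable, so the walk is transient by the Borel--Cantelli lemma.

\medskip
\noindent$(ii)$ We apply Lemma~\ref{lem} with $w_n=1/\log a_{n+1}$. Put
$\Phi_M=\sum_{n=1}^Mv_n\phi(n)$. The sequence $n^{-1/2}\phi(n)$ is
nonincreasing, so its sum over the multiples of $s$ still diverges, and
$\Phi_M\to\infty$. It therefore suffices to show that
\begin{equation}\label{goal}
G_M(0)\ge c\,\Phi_M-C\qquad\mbox{and}\qquad
\sup_{j\ge a_1}G_M(j)\le C+C\,\Phi_M .
\end{equation}

The intervals $[k,k+r)$ with $k\in I_n\cap r\Z$ cover $[a_n,a_{n+1})$ except
for a piece of length less than $r$. Thus, for large $n$,
\[
w_n\sum_{k\in I_n}u_k\;\ge\;c\,w_n\sum_{k\in I_n\cap r\Z}\frac rk
\;\ge\;c\,w_n\Big(\log\frac{a_{n+1}}{a_n}-\frac r{a_n}\Big)
\;\ge\;c\,\phi(n)-\frac Cn .
\]
Multiply by $v_n$ and sum. Since $\sum_nv_n/n<\infty$, this gives the first
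bound in~(\ref{goal}).

For the second, let $j\in I_m$. The times $k\in[j,2j]$ have weight at most
$1/\log(j+1)$, so they contribute at most $(u_0+\cdots+u_j)/\log(j+1)\le C$ to
$G_M(j)$. For $k>2j$ we have $u_{k-j}\le C/k$. By~(\ref{harm}),
\begin{equation}\label{upper}
G_M(j)\;\le\;C+C\sum_{n=m}^Mv_{n-m}\,\phi(n)\;\le\;C+C\,\Phi_M ,
\end{equation}
because $\phi(m)\le1$ and $\phi(n)\le\phi(n-m)$ for $n>m$. \Cox

\bigskip
To obtain Remark 1, take $w_n=\psi(n)/\log(a_{n+1}/a_n)$. These weights are at
most $1/\log a_{n+1}$, and the proof of $(ii)$ applies with $\psi$ in place of
$\phi$.

\bigskip
\noindent{\sc Proof of Theorem~\ref{th24}:} The only change is that
$v_n\sim\beta/n$ along $s\Z$. The bounds $h_n\le C\phi(n)+Cn^{-3/4}$
and~(\ref{goal}) hold with the same proofs. If the series converges, then
$\sum_nv_nh_n<\infty$. If it diverges and $\phi$ is nonincreasing, then
$\Phi_M\to\infty$. \Cox

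\bigskip
\noindent{\sc Proof of Theorem~\ref{th13}:} Let $\Delta_n=a_{n+1}-a_n$. Now
$v_n\le C/n$ and $\sum_{i=0}^Lu_i\ge c\sqrt L$, while for integers $0\le A<B$,
\begin{equation}\label{root}
\sum_{A\le i<B}u_i\;\le\;C(\sqrt B-\sqrt A)\;\le\;C\,\frac{B-A}{\sqrt B}.
\end{equation}
Taking $L=\Delta_n$ in~(\ref{window}) gives $h_n\le C\phi_1(n)$, and the
assertion about transience follows.

For recurrence, take $w_n=\Delta_n^{-1/2}$ and
$\Phi_M=\sum_{n=1}^Mv_n\phi_1(n)$. As before $\Phi_M\to\infty$, and we need only
check~(\ref{goal}). The interval $I_n$ contains at least $\Delta_n/r-1$
multiples of $r$, and for large $n$ each has $u_k\ge c/\sqrt{a_{n+1}}$. Hence
$w_n\sum_{k\in I_n}u_k\ge c\,\phi_1(n)-Cn^{-1/2}$, which gives the first bound.

Next let $j\in I_m$. By~(\ref{root}), the interval $I_m$ contributes at most
$C$ to $G_M(j)$, and an interval $I_n$ with $n=m+t>m$ contributes at most
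$Cv_t\sqrt{\Delta_n/(a_{n+1}-a_{m+1})}$. Put $x=\phi_1(n)^2$. By monotonicity,
\[
\frac{a_{m+1}}{a_{n+1}}=\prod_{i=m+1}^n\big(1-\phi_1(i)^2\big)
\le(1-x)^t\le\frac1{1+tx},
\]
and so
\[
\frac{\Delta_n}{a_{n+1}-a_{m+1}}=\frac{x}{1-a_{m+1}/a_{n+1}}
\le x+\frac1t\le\phi_1(t)^2+\frac1t .
\]
The contribution of $I_{m+t}$ is therefore at most $Cv_t\phi_1(t)+Ct^{-3/2}$.
Summing over $t\le M$ gives the second bound. \Cox

\end{document}
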